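\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{keywords}{Keywords}
\newtheorem*{subjclass}{AMS MSC 2020}

\newcommand{\D}[1]{\,\mathrm{d}#1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\hull}{TH}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Expected area of the topological hull of Brownian paths with distinct endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

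\begin{document}

\maketitle

\begin{abstract}
The filled planar Brownian loop of unit duration has expected area $\frac{\pi}{5}$. We obtain exact results of this kind for Brownian paths that do not close up, and find that the corresponding constant is $\frac{1}{\sqrt3}$. This is the expected area of the topological hull of a Brownian path of unit duration that runs from the corner of a quadrant to its boundary. It is the best constant in an inequality between expected hull area and expected exit time for planar Brownian motion in any bounded Jordan domain. It is also the almost sure growth rate of the hull area of hyperbolic Brownian motion. All three results follow from an explicit formula for the probability that a Brownian excursion between two boundary points surrounds a given point, which we prove using two $\mathrm{SLE}_{8/3}(\rho)$ martingales.
\end{abstract}

\begin{keywords}
Brownian excursion; conformal restriction; disconnection probability; hyperbolic Brownian motion; Schramm--Loewner evolution; topological hull.
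\end{keywords}

\begin{subjclass}
Primary 60D05, 60J65; Secondary 60J67.
\end{subjclass}

\section{Introduction and main results}

The \emph{topological hull} $\hull(\cK)$ of a compact planar set $\cK$ consists of $\cK$ and all the points that it separates from infinity. It is the smallest of the hulls of the Brownian trace compared in \cite{Panzo,KPS}, and the hardest to measure. For planar Brownian motion run for unit time, the convex, star, and sight hulls have expected areas $\frac{\pi}{2}$, $\frac{3\pi}{8}$, and $\frac{3\pi}{8}-\frac12$; see \cite{ElBachir}, \cite{Panzo}, and \cite{KPS}, respectively. Whether a point belongs to one of these three hulls can be read off from the winding angle of the path about that point. This is not so for the topological hull.

Garban and Trujillo Ferreras \cite{GTF} used Schramm--Loewner evolution (SLE) to prove that the topological hull of the Brownian \emph{loop} of unit duration has expected area $\frac{\pi}{5}$. Their argument depends on the path being closed, so that its outer boundary is a single $\mathrm{SLE}_{8/3}$ loop. When the endpoints differ, the outer boundary has two sides which touch at the cut points of the path, and we know of no exact expected area in the literature. Panzo \cite[Section 5]{Panzo} asked for this quantity at a fixed time, and Mrazovi\'c, Panzo, and \v{S}ebek \cite{MPS} considered it at the exit time of a disk. In both settings the literature offers Monte Carlo estimates and upper bounds that come from larger hulls.

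In this paper we compute the probability that a Brownian path joining any two boundary points of a Jordan domain surrounds a given point, and we derive exact area laws from it. We should say at the outset that we do not determine the expected area for \emph{unconditioned} planar Brownian motion at time $1$. That problem remains open; see Section \ref{sec:open}.

Our first result is an analogue of the $\frac{\pi}{5}$ theorem for a path of fixed duration with distinct endpoints. We identify $\mathbb{R}^2$ with $\mathbb{C}$ throughout.

\begin{theorem}\label{thm:quadrant}
Let $(\mathfrak{m}_t:0\leq t\leq 1)$ be a standard Brownian meander, let $(\mathfrak{e}_t:0\leq t\leq 1)$ be an independent standard Brownian excursion, and put $\bm{Q}_t=\mathfrak{m}_t+i\mathfrak{e}_t$. Then
\[
\EE\big[\area\big(\hull(\bm{Q}_{[0,1]})\big)\big]=\frac{1}{\sqrt3}.
\]
\end{theorem}

The process $\bm{Q}$ is planar Brownian motion started at the corner of the first quadrant and conditioned to leave the quadrant at time $1$ through the horizontal axis. If the meander is replaced by a Brownian bridge, one gets the Brownian loop seen from its lowest point, and the answer becomes $\frac{\pi}{5}$.

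The same constant governs ordinary planar Brownian motion $(\bm{W}_t:t\geq 0)$ stopped on leaving a domain $\cD$. Write $\PP_w$ for its law started at $w$ and $\tau_\cD$ for the exit time. Let $G_\cD(w,z)$ be the Green's function, normalized to be the density of the expected occupation measure.

\begin{theorem}\label{thm:exit}
Let $\cD$ be a bounded Jordan domain. For distinct $w,z\in\cD$ we have
\begin{equation}\label{eq:green}
\PP_w\big(z\in\hull(\bm{W}_{[0,\tau_\cD]})\big)\leq\frac{1}{\sqrt3}\,G_\cD(w,z).
\end{equation}
The ratio of the left-hand side to $G_\cD(w,z)$ is a function of $G_\cD(w,z)$ alone, and it increases to $\frac{1}{\sqrt3}$ as $G_\cD(w,z)\downarrow 0$. Moreover, for every such domain,
\begin{equation}\label{eq:sup}
\sup_{w\in\cD}\frac{\EE_w\big[\area\big(\hull(\bm{W}_{[0,\tau_\cD]})\big)\big]}{\EE_w[\tau_\cD]}=\frac{1}{\sqrt3}.
\end{equation}
\end{theorem}

For Brownian motion started at the center of the unit disk, \eqref{eq:sup} bounds the expected area by $\frac{1}{2\sqrt3}\approx 0.2887$. The star hull computed in \cite{MPS} gives the bound $\pi-\frac83\approx0.4749$.

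Our third result requires neither conditioning nor stopping. It complements the recent work on the convex hull of hyperbolic Brownian motion in \cite{BVW,Bolotin}. In particular, Bolotin \cite{Bolotin} showed that the expected area of that hull grows like $\frac{4}{\pi}t$.

\begin{theorem}\label{thm:hyperbolic}
Let $(\bm{Z}_t:t\geq0)$ be Brownian motion, with generator $\frac12\Delta$, in the hyperbolic plane of curvature $-1$. Let $\area_{\mathrm{h}}$ denote hyperbolic area. Then
\[
\lim_{t\to\infty}\frac1t\,\area_{\mathrm{h}}\big(\hull(\bm{Z}_{[0,t]})\big)=\frac{1}{\sqrt3}~\text{ almost surely}.
\]
\end{theorem}

Since area and time scale in the same way, the limit is the same for every constant negative curvature.

\subsection*{Coverage probability of the Brownian excursion}

These theorems rest on a formula for the Brownian excursion $(\bm{E}_t:t\geq0)$ from $0$ to $\infty$ in the upper half-plane $\HH$. The coordinates of $\bm{E}$ are a Brownian motion and an independent three-dimensional Bessel process, both started at $0$. The \emph{filled excursion} $\cK_\infty$ is the set of points of $\HH$ that cannot be joined to the real line without meeting the trace of $\bm{E}$. For $0\leq\theta\leq\pi$, define
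\begin{equation}\label{eq:I}
I(\theta):=\int_0^\theta\sin^{2/3}\phi\D{\phi},\qquad
\lambda:=\frac{I(\pi)}{\pi}=\frac{\Gamma(5/6)}{\sqrt{\pi}\,\Gamma(4/3)}\approx0.713174,
\end{equation}
and
\begin{equation}\label{eq:P}
P(\theta):=\frac23\sin^2\theta-\frac49\sin^{1/3}\theta\,\Big(\lambda\sin\theta+\big(I(\theta)-\lambda\theta\big)\cos\theta\Big).
\end{equation}

\begin{theorem}\label{thm:coverage}
For every $z\in\HH$, we have
\[
\PP(z\in\cK_\infty)=P(\arg z).
\]
\end{theorem}

For example, the excursion surrounds $i$ with probability $\frac23-\frac49\lambda\approx0.3497$. By conformal invariance, Theorem \ref{thm:coverage} covers the Brownian excursion between any two distinct boundary points of a bounded Jordan domain $\cD$. The expected area of its topological hull is $\int_\cD P(\pi h(z))\D{z}$, where $h(z)$ is the harmonic measure from $z$ of either boundary arc between the endpoints.

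The formula simplifies greatly when the endpoint is left free. Let $\mathbf{n}$ be the excursion measure of Brownian motion in $\HH$ from the origin, recalled in Section \ref{sec:excursions}. Write $\gamma$ for the path and $\zeta$ for its lifetime. The expected occupation density under $\mathbf{n}$ is $\frac{2}{\pi}\frac{\im z}{|z|^2}$, and the next theorem says that the hull covers each point at exactly $\frac{1}{\sqrt3}$ times this rate.

\begin{theorem}\label{thm:free}
For every $z\in\HH$, we have
\[
\mathbf{n}\big(z\in\hull(\gamma_{[0,\zeta]})\big)=\frac{1}{\sqrt3}\cdot\frac{2}{\pi}\frac{\im z}{|z|^2}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:coverage} is in the spirit of Schramm's left-passage formula \cite{Schramm}, whose martingale method we follow. Its closest relative concerns the filled union of \emph{two} independent excursions. That set has the law of the region between two nonintersecting $\mathrm{SLE}_{8/3}$ curves, and it covers $z$ with probability $\frac45\sin^2(\arg z)$; see Gamsa and Cardy \cite{GC} and Beliaev and Johansson Viklund \cite{BJV}. A different exact result, for the probability that a Brownian path crossing an annulus disconnects its two boundary circles, is due to Cai, Fu, Sun, and Xie \cite{CFSX}. We found our martingales with the help of the Coulomb gas formalism, treating $z$ as a twist operator as Simmons and Cardy do in \cite{SC}; see also \cite{Kytola,LV}. They are verified below by direct calculation.
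\end{remark}

\begin{remark}
The constant $\frac{\pi}{5}$ is visible in \eqref{eq:P}, since $P(\theta)\sim\frac25\theta^2$ as $\theta\downarrow0$. Letting the endpoints merge as in \cite{GTF} gives the coverage function $\frac25(\im z)^2/|z|^4$ for the Brownian bubble measure, whose duration has density $\frac12t^{-2}$. Lemma \ref{lem:scaling} then returns the expected area $\frac25\cdot\frac{\pi}{2}$. We mention this only as a check.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:hulls} contains two elementary lemmas on hulls. Section \ref{sec:prelim} recalls the excursion measures and the SLE description of the filled excursion, and constructs the two martingales. Theorem \ref{thm:coverage} is proved in Section \ref{sec:pf_coverage}, Theorems \ref{thm:free} and \ref{thm:quadrant} in Section \ref{sec:pf_free}, Theorem \ref{thm:exit} in Section \ref{sec:pf_exit}, and Theorem \ref{thm:hyperbolic} in Section \ref{sec:pf_hyp}. Section \ref{sec:open} lists some open problems.

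\section{Topological hulls}\label{sec:hulls}

\subsection{Hulls relative to a domain}

In this subsection $\cD$ is a bounded Jordan domain, the half-plane $\HH$, or the open first quadrant. Its closure and boundary are taken in the Riemann sphere.

\begin{definition}
Let $\cK\subset\overline{\cD}$ be a closed set that meets $\partial\cD$ in finitely many points. The \textbf{hull of $\cK$ relative to $\cD$}, denoted by $\hull_\cD(\cK)$, is the set of $z\in\cD$ that cannot be joined to $\partial\cD$ by a path in $\overline{\cD}\setminus\cK$.
\end{definition}

Thus $\cK_\infty$ is the hull relative to $\HH$ of the closure of the trace of $\bm{E}$.

\begin{lemma}\label{lem:relative}
Conformal maps between such domains carry relative hulls to relative hulls. If $\cK$ is bounded, then $\hull(\cK)=\hull_\cD(\cK)\cup\cK$.
\end{lemma}

\begin{proof}
The first claim holds because the map extends to a homeomorphism of the closures. For the second, the exterior of $\cD$ is connected, unbounded, and disjoint from $\cK$, and its closure contains $\partial\cD$. So every point of $\mathbb{C}$ outside $\cD\cup\cK$ lies in the unbounded component of $\mathbb{C}\setminus\cK$. A point of $\cD$ therefore lies in that component if and only if some path avoiding $\cK$ joins it to $\partial\cD$.
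\end{proof}

\subsection{Areas from scale-invariant measures}

The next lemma turns coverage probabilities into expected areas at a fixed time. The idea is taken from \cite[Section 3]{GTF}.

\begin{lemma}\label{lem:scaling}
For any random compact set $\cK\subset\mathbb{C}$, we have
\[
\int_{1\leq|z|\leq e}\int_0^\infty\PP\big(z\in\sqrt{t}\,\cK\big)\frac{\D{t}}{t^2}\D{z}=2\,\EE[\area(\cK)].
\]
\end{lemma}

\begin{proof}
Substitute $z=\sqrt{t}\,w$ and use Tonelli's theorem. The left-hand side becomes
\[
\int_{\mathbb{C}}\PP(w\in\cK)\int_{|w|^{-2}}^{e^2|w|^{-2}}\frac{\D{t}}{t}\D{w},
\]
and the inner integral equals $2$.
\end{proof}

\section{Probabilistic preliminaries}\label{sec:prelim}

\subsection{Excursion measures}\label{sec:excursions}

The standard facts used here can be found in \cite[Chapter XII]{RY} and \cite[Chapter 5]{Lawler}. Let $n$ be It\^o's measure on positive one-dimensional excursions, normalized so that level $a$ is reached with mass $1/a$. Then
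\begin{equation}\label{eq:ito}
n(\zeta>t)=\sqrt{\frac{2}{\pi t}},\qquad n(\zeta\in\mathrm{d}t)=\frac{\mathrm{d}t}{\sqrt{2\pi t^3}}.
\end{equation}
Given $\zeta=t$, the path is a standard excursion rescaled to duration $t$. Given $\zeta>t$, its restriction to $[0,t]$ is a rescaled standard meander. On $\{\zeta>t\}$, the path up to time $t$ has density $1/Y_t$ with respect to the law of a three-dimensional Bessel process $Y$.

The measure $\mathbf{n}$ is obtained by sampling the vertical coordinate from $n$ and taking an independent Brownian motion as the horizontal coordinate. Equivalently, it is the limit of $\varepsilon^{-1}\PP_{i\varepsilon}$ for Brownian motion stopped on leaving $\HH$. After any positive stopping time, the path continues as a Brownian motion stopped on leaving $\HH$. Decomposing according to the endpoint gives
\begin{equation}\label{eq:endpoint}
\mathbf{n}=\int_{\mathbb{R}}\PP_{0,\xi}\,\frac{\mathrm{d}\xi}{\pi\xi^2}.
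\end{equation}
Here $\PP_{0,\xi}$ is the law of the excursion from $0$ to $\xi$. Up to a time change, it is the image of $\bm{E}$ under a M\"obius automorphism of $\HH$ that sends $(0,\infty)$ to $(0,\xi)$.

For the quadrant, sample both coordinates from $n\otimes n$ and stop the path at the smaller of the two lifetimes. Call the resulting measure $\mathbf{q}$.

\begin{lemma}\label{lem:quadrant}
Let $\mathbb{Q}_t$ be the law of $(\sqrt{t}\,\bm{Q}_{s/t}:0\leq s\leq t)$, and let $\mathbb{Q}'_t$ be its reflection in the diagonal. Then
\begin{equation}\label{eq:q}
\mathbf{q}=\frac1\pi\int_0^\infty(\mathbb{Q}_t+\mathbb{Q}'_t)\frac{\mathrm{d}t}{t^2}.
\end{equation}
Up to a time change, the image of $\mathbf{q}$ under $z\mapsto z^2$ is $2\mathbf{n}$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:q} follows from \eqref{eq:ito}, since $n(\zeta>t)\,n(\zeta\in\mathrm{d}t)=\mathrm{d}t/(\pi t^2)$.

Let $\bm{Y}=Y^{(1)}+iY^{(2)}$ have independent three-dimensional Bessel coordinates started at $0$. Its drift is $i\overline{\bm{Y}}/(Y^{(1)}Y^{(2)})$. By It\^o's formula, $\bm{Y}^2$ has drift $4|\bm{Y}|^2\,i/\im\bm{Y}^2$, and its martingale part is a planar Brownian motion run at speed $4|\bm{Y}|^2$. Hence $\bm{Y}^2$ is a time change of $\bm{E}$.

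Now stop each path when its modulus first reaches a fixed level. On the event that this happens, $\mathbf{q}$ has density $1/(Y^{(1)}Y^{(2)})=2/\im\bm{Y}^2$ with respect to the law of $\bm{Y}$, and $\mathbf{n}$ has density $1/\im\bm{E}$ with respect to the law of $\bm{E}$. Both densities are evaluated at the stopping time. Afterwards both paths continue as stopped Brownian motions. The claim follows from conformal invariance on letting the level decrease to $0$.
\end{proof}

\subsection{SLE and the boundary of the filled excursion}\label{sec:sle}

For $\rho>-2$, the process $\mathrm{SLE}_{8/3}(\rho)$ with force point $0^-$ is the Loewner chain $\partial_tg_t(z)=2/(g_t(z)-U_t)$, $g_0(z)=z$, where $U_0=V_0=0$, $V_t\leq U_t$, and
\begin{equation}\label{eq:sde}
\mathrm{d}U_t=\sqrt{8/3}\D{B_t}+\frac{\rho\D{t}}{U_t-V_t},\qquad \mathrm{d}V_t=\frac{2\D{t}}{V_t-U_t}.
\end{equation}
The difference $U-V$ is a multiple of a Bessel process of dimension $1+\frac34(\rho+2)>1$. So the drifts in \eqref{eq:sde} are locally integrable, and the set of times at which $U_t=V_t$ has measure zero. The version with force point $0^+$ is the mirror image.

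We use the following facts from \cite[Section 8]{LSW} and \cite{MS}. The chain is generated by a simple curve $\eta$ from $0$ to $\infty$ that avoids $(0,\infty)$ and almost surely misses any given point of $\HH$. For $\rho=\frac23$, the curve also avoids $(-\infty,0)$, and $V_t=g_t(0^-)$. For $\rho=-\frac43$, it hits $(-\infty,0)$ in a set that accumulates at both $0$ and $-\infty$. We say that $z\in\HH\setminus\eta$ is \emph{to the right} of $\eta$ if its component in $\HH\setminus\eta$ is adjacent to $(0,\infty)$, and \emph{to the left} otherwise. The mirrored convention applies when the force point is $0^+$.

Lawler, Schramm, and Werner \cite[Proposition 4.1 and Theorem 8.4]{LSW} proved that the filled excursion is the conformal restriction sample of exponent $1$, and that its right boundary is an $\mathrm{SLE}_{8/3}(\frac23)$. Given the right boundary $\mathrm{SLE}_{8/3}(\rho)$ of a restriction sample, the left boundary is an $\mathrm{SLE}_{8/3}(\rho-2)$. This is due to Werner \cite{WernerG,WernerR}; see also \cite[Section 4]{Wu} and \cite[Section 2.2]{WuRadial}. We need the following case.

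\begin{theorem*}
Let $\eta$ be an $\mathrm{SLE}_{8/3}(\frac23)$ with force point $0^-$. Let $\Phi$ map the region to the left of $\eta$ conformally onto $\HH$, fixing $0$ and $\infty$. Let $\tilde\eta$ be an independent $\mathrm{SLE}_{8/3}(-\frac43)$ with force point $0^+$. Remove from $\HH$ the points to the right of $\eta$, as well as the points $z$ to the left of $\eta$ for which $\Phi(z)$ is to the left of $\tilde\eta$. The remaining set has the law of $\cK_\infty$.
\end{theorem*}

One consequence is that each point of the hull is already surrounded by a piece of the path that stays away from the endpoints.

\begin{lemma}\label{lem:compact}
Almost surely, every $z\in\cK_\infty$ belongs to $\hull(\mathcal{C})$ for some compact set $\mathcal{C}\subset\HH$ contained in the trace of $\bm{E}$. The same holds for the points of $\hull(\gamma_{[0,\zeta]})\cap\HH$ under $\mathbf{n}$.
\end{lemma}

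\begin{proof}
The set $\partial\cK_\infty\cap\HH$ is contained in the trace. It therefore suffices to find $\mathcal{C}$ in the boundary of the set constructed in the preceding theorem. For a point of $\eta$ or $\Phi^{-1}(\tilde\eta)$, take a singleton. For any other point $z$ of that set, $\Phi(z)$ lies in a pocket between $\tilde\eta$ and $(0,\infty)$. The points at which $\tilde\eta$ hits $(0,\infty)$ accumulate at $0$ and $\infty$, so this pocket is bounded by an arc of $\tilde\eta$ and a compact subinterval of $(0,\infty)$. The preimage of its boundary is a Jordan curve in $\HH$ around $z$, which we take as $\mathcal{C}$. The statement for $\mathbf{n}$ follows from \eqref{eq:endpoint} and Lemma \ref{lem:relative}.
\end{proof}

Return to a curve $\eta$ with force point $0^-$, and fix $z\in\HH$. Let $T_z\leq\infty$ be the time at which $z$ is swallowed. For $t<T_z$, put
\[
\alpha_t:=\arg(g_t(z)-U_t),\qquad\theta_t:=\arg(g_t(z)-V_t).
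\]
The following lemma is standard; compare \cite[Lemma 3]{Schramm}.

\begin{lemma}\label{lem:angles}
Let $\rho\in\{\frac23,-\frac43\}$. Almost surely, as $t\uparrow T_z$, we have $\alpha_t\to0$ if $z$ is to the right of $\eta$, and $\alpha_t\to\pi$ if $z$ is to the left. If $\rho=\frac23$ and $z$ is to the left, then also $\theta_t\to\arg\Phi(z)\in(0,\pi)$.
\end{lemma}

\begin{proof}
The number $\alpha_t/\pi$ is the probability that an independent Brownian motion from $z$ leaves $\HH\setminus\eta_{[0,t]}$ through $(-\infty,0)$ or the left side of the curve. For $\rho=\frac23$, the number $\theta_t/\pi$ is the probability that it leaves through $(-\infty,0)$. This Brownian motion almost surely leaves $\HH\setminus\eta$ through a point of $\mathbb{R}\cup\eta_{[0,T_z)}$. So for $t$ close enough to $T_z$, it leaves $\HH\setminus\eta_{[0,t]}$ at the same moment. Dominated convergence gives all three limits.
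\end{proof}

\subsection{Sine integral results}

From now on, $C$ denotes an absolute constant whose value may change. With $I$ and $\lambda$ as in \eqref{eq:I}, define
\[
\psi(\theta):=\cos\theta+\frac23\sin^{1/3}\theta\;I(\theta).
\]

\begin{lemma}\label{lem:sine}
We have that:
\begin{enumerate}[label=(\roman*)]
\item $\frac{\mathrm{d}}{\mathrm{d}\theta}\big(\psi(\theta)\sin^{-1/3}\theta\big)=-\frac13\sin^{-4/3}\theta$;
\item $\psi(\theta)+\psi(\pi-\theta)=\frac{2\pi\lambda}{3}\sin^{1/3}\theta$;
\item $|\psi(\theta)-\cos\theta|+|\psi(\theta)\cos\theta-1|\leq C\sin^2\theta$ for $0\leq\theta\leq\frac{\pi}{2}$;
\item $P(\pi-\theta)=P(\theta)$ and $\displaystyle\int_0^\pi\frac{P(\theta)}{\sin^2\theta}\D{\theta}=\frac{2}{\sqrt3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \emph{(i)} is a differentiation. Part \emph{(ii)} follows from $I(\theta)+I(\pi-\theta)=\pi\lambda$, and part \emph{(iii)} from $I(\theta)\leq C\sin^{5/3}\theta$ on $[0,\frac\pi2]$.

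For \emph{(iv)}, put $J(\theta)=I(\theta)-\lambda\theta$. Then $J(\pi-\theta)=-J(\theta)$, which gives the symmetry. Since $J'=\sin^{2/3}\theta-\lambda$, we can rewrite \eqref{eq:P} as
\[
\frac{P(\theta)}{\sin^2\theta}=\frac23\frac{\mathrm{d}}{\mathrm{d}\theta}\big(J(\theta)\sin^{-2/3}\theta\big)+\frac{2\lambda}{9}\sin^{-2/3}\theta.
\]
The first term integrates to $0$ because $J$ vanishes linearly at $0$ and $\pi$. For the second, the beta integral and the reflection formula give
\[
\lambda\int_0^\pi\sin^{-2/3}\theta\D{\theta}=\frac{\Gamma(5/6)\,\Gamma(1/6)}{\Gamma(4/3)\,\Gamma(2/3)}=3\sqrt3.\qedhere
\]
\end{proof}

\subsection{Martingale observables}\label{sec:martingales}

For real $v\leq u$ and $z\in\HH$, write
\[
\delta=v-u,\qquad z-v=x+iy=re^{i\theta},\qquad z-u=Re^{i\alpha}.
\]
Then $0<\theta\leq\alpha<\pi$ and
\begin{equation}\label{eq:triangle}
\frac{r}{R}=\frac{\sin\alpha}{\sin\theta},\qquad x+\delta=R\cos\alpha,\qquad R^2=r^2+2\delta x+\delta^2.
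\end{equation}
Put $a=\rho/2$ and
\[
\cL:=\frac43\partial_u^2+\frac{2a}{u-v}\partial_u+\frac{2}{v-u}\partial_v+\frac{2}{z-u}\partial_z+\frac{2}{\bar z-u}\partial_{\bar z}.
\]
Suppose that $f$ is smooth on $\{v\leq u\}\times\HH$, up to and including $v=u$, and that $\cL f=0$ for $v<u$. Then It\^o's formula and \eqref{eq:sde} show that $f(U_t,V_t,g_t(z))$ is a local martingale on $[0,T_z)$.

We build our solutions in three steps. In the calculations we abbreviate $p=1/(z-u)$ and $q=1/(v-u)$.

\begin{lemma}\label{lem:gauge}
Let $A:=R^{-1}r^{-a}y^{1/3}$. Then $\cL(Af)=A\,\cL^*f$, where
\[
\cL^*:=\cL+\tfrac43(p+\bar p)\partial_u.
\]
\end{lemma}

\begin{proof}
Since $\partial_uA/A=\frac12(p+\bar p)$, it suffices to show that $\cL A=0$. The first term of $\cL$ contributes $p^2+\bar p^2+\frac23p\bar p$ to $\cL A/A$. The second contributes $-aq(p+\bar p)$. The last three terms, acting on the factors $R^{-1}$, $r^{-a}$, and $y^{1/3}$, contribute $-(p^2+\bar p^2)$, $aq(p+\bar p)$, and $-\frac23p\bar p$, respectively. The sum is $0$.
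\end{proof}

\begin{lemma}\label{lem:linear}
Let $j:=r^{-2/3}y^{-1/3}$ and $k:=\psi(\theta)\sin^{-1/3}\theta$. Then
\begin{align*}
\cL^*(\delta j+k)&=0\quad\text{if }\rho=-\tfrac43,\\
\cL^*\big(\delta k+\tfrac43xk-\tfrac13r^2j\big)&=0\quad\text{if }\rho=\tfrac23.
\end{align*}
\end{lemma}

\begin{proof}
Let $f=\delta f_1+f_2$, where $f_1$ and $f_2$ are functions of $(x,y)$ that are homogeneous of degrees $a-\frac13$ and $a+\frac23$. We have $\partial_uf=-f_1$ and $\partial_vf=f_1-\partial_xf$, where $\partial_x$ is taken with $\delta$ fixed. We also have
\[
2p-2q=-\frac{2(z-v)(\bar z-v+\delta)}{\delta R^2}.
\]
Hence
\[
\frac{\delta R^2}{2}\,\cL^*f=(1+a)R^2f_1-\frac43\delta(x+\delta)f_1-\big(r^2\partial_x+\delta\,r\partial_r\big)(\delta f_1+f_2).
\]
By \eqref{eq:triangle}, the right-hand side is a quadratic polynomial in $\delta$. Its leading coefficient vanishes by the homogeneity of $f_1$. The other two vanish if
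\begin{equation}\label{eq:conditions}
\partial_xf_2=(1+a)f_1\quad\text{and}\quad\big(a+\tfrac23\big)f_2=\big(2a+\tfrac23\big)xf_1-r^2\partial_xf_1.
\end{equation}

Now $r^2\partial_xj=-\frac23xj$, and Lemma \ref{lem:sine}\emph{(i)} gives $\partial_xk=\frac13j$. These two identities are exactly \eqref{eq:conditions} for $a=-\frac23$ and $(f_1,f_2)=(j,k)$. For $a=\frac13$, take $f_1=k$ and $f_2=\frac43xk-\frac13r^2j$. The second condition is then immediate, and the first reads
\[
\partial_xf_2=\tfrac43k+\big(\tfrac49-\tfrac23+\tfrac29\big)xj=\tfrac43k.\qedhere
\]
\end{proof}

For $\rho=\frac23$, the solution just found makes $Af$ blow up as $z\to u$ on the scale of $u-v$ unless it is paired correctly with its limiting values. We need one more solution to match those values. Define
\begin{equation}\label{eq:N}
N(u,v,z):=\frac{1}{2i}\int_{\bar z}^{z}(s-u)^{-3/2}(s-v)^{-1/2}(s-z)(s-\bar z)\D{s},
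\end{equation}
with principal branches and a contour in $\mathbb{C}\setminus(-\infty,u]$. This function is real, and it is smooth up to and including $v=u$.

\begin{lemma}\label{lem:N}
We have that:
\begin{enumerate}[label=(\roman*)]
\item $\cL^*N=0$ if $\rho=\frac23$;
\item $N=2r(\sin\theta-\theta\cos\theta)$ if $v=u$;
\item $0\leq N\leq CR\alpha$;
\item $N/R\to\frac{3\pi}{2}$ if $\alpha\to\pi$ while $\theta$ converges in $(0,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the integrand in \eqref{eq:N}, and put $\ell=1/(s-u)$. With $a=\frac13$, we have
\begin{align*}
\frac{\cL^*\varphi}{\varphi}&=5\ell^2+\ell(-q+2p+2\bar p)+\frac{q}{s-v}-\frac{2p}{s-z}-\frac{2\bar p}{s-\bar z},\\
\frac{\partial_s(2\ell\varphi)}{\varphi}&=-5\ell^2-\frac{\ell}{s-v}+\frac{2\ell}{s-z}+\frac{2\ell}{s-\bar z}.
\end{align*}
These add up to $0$, because $q-\ell=(s-v)q\ell$ and $p-\ell=(s-z)p\ell$, and likewise for $\bar p$. The integrand vanishes at both ends of the contour, and $\cL^*$ is of first order in $z$ and $\bar z$. So we may apply $\cL^*$ under the integral sign, and the integral of $\partial_s(2\ell\varphi)$ is $0$. This proves \emph{(i)}.

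Next we evaluate $N$. Suppose that $d:=u-v>0$. Write $z=\frac{u+v}{2}+\frac d2\cosh(\mu+i\nu)$ with $\mu>0$ and $0<\nu<\pi$. Then
\begin{gather*}
R=\tfrac d2(\cosh\mu-\cos\nu),\qquad r=\tfrac d2(\cosh\mu+\cos\nu),\\
\tan\tfrac\theta2=\tanh\tfrac\mu2\tan\tfrac\nu2,\qquad\tan\tfrac\alpha2=\coth\tfrac\mu2\tan\tfrac\nu2.
\end{gather*}
In particular, $\theta\leq\nu\leq\alpha$ and $\tan^2\frac\nu2=\tan\frac\theta2\tan\frac\alpha2$. Put $X=\re(z-u)=\frac d2(\cosh\mu\cos\nu-1)$. The substitution $s=\frac{u+v}{2}+\frac d2\cosh\omega$ turns $\varphi\D{s}$ into
\[
\Big(d\sinh^2\tfrac\omega2-2X+\frac{R^2}{d\sinh^2\frac\omega2}\Big)\D{\omega}.
\]
A primitive is $\frac d2(\sinh\omega-\omega)-2X\omega-\frac{2R^2}{d}\coth\frac\omega2$. Its imaginary part at $\omega=\mu+i\nu$ is
\begin{equation}\label{eq:Nclosed}
N=(R+r)(\sin\nu-\nu\cos\nu)+\frac d2(\nu-\sin\nu\cos\nu).
\end{equation}

Letting $d\downarrow0$ gives \emph{(ii)}. Since $d\leq R+r$, formula \eqref{eq:Nclosed} also gives $0\leq N\leq C(R+r)\nu^3$. Moreover,
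\[
(R+r)(1-\cos\nu)=d\cosh\mu\,(1-\cos\nu)\leq2d(\cosh\mu-\cos\nu)=4R.
\]
Thus $N\leq CR\nu\leq CR\alpha$, which is \emph{(iii)}. In the situation of \emph{(iv)}, we have $r/R\to0$ by \eqref{eq:triangle}, so $d/R\to1$. Also $\nu\to\pi$, and \eqref{eq:Nclosed} gives $N/R\to\pi+\frac\pi2$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:coverage}}\label{sec:pf_coverage}

We average over the two sides of the hull one at a time, starting with the side that is sampled last.

\begin{proposition}\label{prop:passage}
Let $\eta$ be an $\mathrm{SLE}_{8/3}(-\frac43)$ with force point $0^-$. Then $z\in\HH$ is to the right of $\eta$ with probability $\frac12\big(1+\psi(\arg z)\big)$.
\end{proposition}

\begin{proof}
Take $\rho=-\frac43$, so that $A=R^{-1}r^{2/3}y^{1/3}$, and define
\[
F:=A(\delta j+k)=\frac{\delta+r\psi(\theta)}{R}=\cos\alpha+\frac{\sin\alpha}{\sin\theta}\big(\psi(\theta)-\cos\theta\big).
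\]
By Lemmas \ref{lem:gauge} and \ref{lem:linear}, $F(U_t,V_t,g_t(z))$ is a local martingale on $[0,T_z)$. Its initial value is $\psi(\arg z)$.

If $\theta\leq\frac\pi2$, then $|F-\cos\alpha|\leq C\sin\alpha$ by Lemma \ref{lem:sine}\emph{(iii)}. If $\theta\geq\frac\pi2$, then $\sin\alpha\leq\sin\theta$, and so
\[
|F-\cos\alpha|\leq C\sin\alpha\,\sin^{-2/3}\theta\leq C\sin^{1/3}\alpha.
\]
The local martingale is therefore bounded. By Lemma \ref{lem:angles}, it tends to $1$ when $z$ is to the right of $\eta$ and to $-1$ when $z$ is to the left. Optional stopping completes the proof.
\end{proof}

Now construct $\cK_\infty$ from $\eta$, $\Phi$, and $\tilde\eta$ as in Section \ref{sec:sle}. Fix $z\in\HH$, and let $\sigma=-1$ if $z\in\cK_\infty$ and $\sigma=1$ otherwise. The mirror image of Proposition \ref{prop:passage}, applied to $\tilde\eta$, gives
\begin{equation}\label{eq:conditional}
\EE[\sigma\mid\eta]=
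\begin{cases}
1&\text{if $z$ is to the right of $\eta$},\\
\psi\big(\pi-\arg\Phi(z)\big)&\text{if $z$ is to the left of $\eta$}.
\end{cases}
\end{equation}

It remains to find a bounded martingale for $\eta$ with this terminal value. Take $\rho=\frac23$, so that $A=R^{-1}\sin^{1/3}\theta$, and define
\[
H:=A\Big(\delta k+\tfrac43xk-\tfrac13r^2j+\tfrac49\lambda N\Big).
\]
By Lemmas \ref{lem:gauge}, \ref{lem:linear}, and \ref{lem:N}\emph{(i)}, $H(U_t,V_t,g_t(z))$ is a local martingale. Using \eqref{eq:triangle}, we can write
\begin{equation}\label{eq:H}
H=\psi(\theta)\cos\alpha+\frac{\sin\alpha}{3\sin\theta}\big(\psi(\theta)\cos\theta-1\big)+\frac49\lambda\sin^{1/3}\theta\;\frac{N}{R}.
\end{equation}

The first term of \eqref{eq:H} is bounded. The second is at most $C\sin\alpha$ in absolute value when $\theta\leq\frac\pi2$, by Lemma \ref{lem:sine}\emph{(iii)}. It is bounded when $\theta\geq\frac\pi2$, because then $\sin\alpha\leq\sin\theta$. The third term is at most $C\alpha$ by Lemma \ref{lem:N}\emph{(iii)}. Hence $H$ is bounded.

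If $z$ is to the right of $\eta$, then $\alpha_t\to0$, and so $\theta_t\to0$. The same estimates show that the martingale tends to $\psi(0)=1$.

If $z$ is to the left of $\eta$, then $\alpha_t\to\pi$ and $\theta_t\to\Theta:=\arg\Phi(z)\in(0,\pi)$. The second term of \eqref{eq:H} tends to $0$. By Lemma \ref{lem:N}\emph{(iv)} and Lemma \ref{lem:sine}\emph{(ii)}, the martingale tends to
\[
-\psi(\Theta)+\frac{2\pi\lambda}{3}\sin^{1/3}\Theta=\psi(\pi-\Theta).
\]

In both cases the limit agrees with \eqref{eq:conditional}, so $\EE[\sigma]=H(0,0,z)$. With $\theta=\arg z$, Lemma \ref{lem:N}\emph{(ii)} gives
\[
1-2\,\PP(z\in\cK_\infty)=\frac43\psi(\theta)\cos\theta-\frac13+\frac89\lambda\sin^{1/3}\theta\,(\sin\theta-\theta\cos\theta).
\]
Substituting the definition of $\psi$ yields \eqref{eq:P}.
\hfill\qed

\subsection{Proofs of Theorems \ref{thm:free} and \ref{thm:quadrant}}\label{sec:pf_free}

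\begin{proof}[Proof of Theorem \ref{thm:free}]
Fix $z\in\HH$. For real $\xi\neq0$, put $\theta=\arg(1/\xi-1/z)\in(0,\pi)$. The automorphism $w\mapsto(1/w-1/\xi)^{-1}$ of $\HH$ sends $(0,\xi)$ to $(0,\infty)$, and it sends $z$ to a point with argument $\pi-\theta$. By Lemma \ref{lem:relative} and Theorem \ref{thm:coverage}, the hull contains $z$ with $\PP_{0,\xi}$-probability $P(\pi-\theta)=P(\theta)$.

Since
\[
\frac1\xi-\re\frac1z=\frac{\im z}{|z|^2}\cot\theta,
\]
changing variables in \eqref{eq:endpoint} gives
\[
\mathbf{n}\big(z\in\hull(\gamma_{[0,\zeta]})\big)=\frac{\im z}{\pi|z|^2}\int_0^\pi\frac{P(\theta)}{\sin^2\theta}\D{\theta}.
\]
The integral equals $2/\sqrt3$ by Lemma \ref{lem:sine}\emph{(iv)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrant}]
Let $z=|z|e^{i\phi}$ with $0<\phi<\frac\pi2$. Lemmas \ref{lem:relative} and \ref{lem:quadrant}, together with Theorem \ref{thm:free}, give
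\[
\mathbf{q}\big(z\in\hull(\gamma_{[0,\zeta]})\big)=2\,\mathbf{n}\big(z^2\in\hull(\gamma_{[0,\zeta]})\big)=\frac{4}{\pi\sqrt3}\,\frac{\sin2\phi}{|z|^2}.
\]
The integral of this function over the part of the quadrant where $1\leq|z|\leq e$ is $\frac{4}{\pi\sqrt3}$. By \eqref{eq:q} and Lemma \ref{lem:scaling}, applied to both $\hull(\bm{Q}_{[0,1]})$ and its reflection, the same integral equals $\frac4\pi\,\EE[\area(\hull(\bm{Q}_{[0,1]}))]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exit}}\label{sec:pf_exit}

For $0<s<1$, let $\chi(s)$ be the probability that the hull of Brownian motion started at $s$ and stopped on leaving the unit disk contains $0$. The Green's function of the disk at these two points is $\frac1\pi\log\frac1s$. By conformal invariance and Lemma \ref{lem:relative},
\begin{equation}\label{eq:chi}
\PP_w\big(z\in\hull(\bm{W}_{[0,\tau_\cD]})\big)=\chi(s)\quad\text{when}\quad G_\cD(w,z)=\frac1\pi\log\frac1s.
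\end{equation}

Let $m(z)=(z-i)/(z+i)$. Under $\mathbf{n}$, let $S_s$ be the first time at which $|m(\gamma_t)|\leq s$. Brownian motion started at $i\varepsilon$ reaches this set before leaving $\HH$ with probability $\log|m(i\varepsilon)|/\log s$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
\[
\mathbf{n}(S_s<\zeta)=\frac{2}{\log(1/s)}.
\]
Consider the events
\[
\mathcal{A}_s:=\big\{S_s<\zeta\text{ and }i\in\hull(\gamma_{[S_s,\zeta]})\big\}.
\]
The strong Markov property and conformal invariance give $\mathbf{n}(\mathcal{A}_s)=2\chi(s)/\log(1/s)$.

The events $\mathcal{A}_s$ increase with $s$, and each of them implies $i\in\hull(\gamma_{[0,\zeta]})$. Conversely, if $i\in\hull(\gamma_{[0,\zeta]})$, then Lemma \ref{lem:compact} provides a compact subset $\mathcal{C}\subset\HH$ of the trace with $i\in\hull(\mathcal{C})$. For $s$ close to $1$ we have $\mathcal{C}\subset\{|m|\leq s\}$. Then $\mathcal{C}\subset\gamma_{[S_s,\zeta]}$, so $\mathcal{A}_s$ occurs. Monotone convergence and Theorem \ref{thm:free} now yield
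\begin{equation}\label{eq:monotone}
\frac{\pi\chi(s)}{\log(1/s)}\uparrow\frac\pi2\,\mathbf{n}\big(i\in\hull(\gamma_{[0,\zeta]})\big)=\frac{1}{\sqrt3}\quad\text{as }s\uparrow1.
\end{equation}
Together with \eqref{eq:chi}, this proves \eqref{eq:green} and the claim about the ratio. Integrating \eqref{eq:green} over $z$ shows that the supremum in \eqref{eq:sup} is at most $1/\sqrt3$.

For the reverse inequality, choose an open disk in $\cD$, of radius $b$ say, whose boundary touches $\partial\cD$. Let $w$ lie on the radius to a point of contact, at distance $\varepsilon<b$ from that point. Comparison with the exit time of the disk gives $\EE_w[\tau_\cD]\geq b\varepsilon/2$.

Let $f$ map the unit disk conformally onto $\cD$ with $f(0)=w$. Koebe's theorems give $|f'|\leq C_s\varepsilon$ on $\{|\xi|\leq s\}$, where $C_s$ depends only on $s$. Hence the integral of $G_\cD(w,\cdot)$ over $f(\{|\xi|\leq s\})$ is at most $C_s'\varepsilon^2$. Outside this set we have $G_\cD(w,\cdot)<\frac1\pi\log\frac1s$, so the monotonicity in \eqref{eq:monotone} gives
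\[
\EE_w\big[\area\big(\hull(\bm{W}_{[0,\tau_\cD]})\big)\big]\geq\frac{\pi\chi(s)}{\log(1/s)}\big(\EE_w[\tau_\cD]-C_s'\varepsilon^2\big).
\]
Divide by $\EE_w[\tau_\cD]$, let $\varepsilon\downarrow0$, and then let $s\uparrow1$.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:hyperbolic}}\label{sec:pf_hyp}

We work in the half-plane model, where the area element is $\mathrm{d}z/(\im z)^2$. Hyperbolic Brownian motion converges to an ideal boundary point. Condition on that point, and rotate about the starting point so as to send it to $\infty$. This does not change the hull areas, and it turns $\bm{Z}$ into the Doob transform by $\im z$, namely,
\[
\mathrm{d}\bm{Z}_t=\im\bm{Z}_t\,(\mathrm{d}\bm{W}_t+i\D{t}).
\]
Let $S$ be the first time at which $\im\bm{E}=1$. Then $(\bm{E}_s:s\geq S)$, run with the clock $\int(\im\bm{E}_s)^{-2}\D{s}$, solves the same equation. Since the law of the hull areas does not depend on the starting point, we may take $\bm{Z}$ to be this process.

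The process $\log\im\bm{Z}_t$ is a Brownian motion with drift $\frac12$. The process $\re\bm{Z}_t$ is a Brownian motion evaluated at time $\int_0^t(\im\bm{Z}_s)^2\D{s}=e^{t+o(t)}$. Hence $\log|\bm{Z}_t|=\frac t2+o(t)$ almost surely, and therefore
\begin{equation}\label{eq:radii}
\log\max_{s\leq t}|\bm{Z}_s|=\frac t2+o(t),\qquad\log\inf_{s\geq t}|\bm{Z}_s|=\frac t2+o(t).
\end{equation}

For an integer $M\geq2$, let $\cK_M$ be the set of $z\in\HH$ such that
\[
z\in\hull\big(\bm{E}_{(0,\infty)}\cap\{w:|z|/M\leq|w|\leq M|z|\}\big).
\]
By Lemma \ref{lem:compact}, these sets increase to $\cK_\infty$. Each of them, including $\cK_\infty$, depends on $\bm{E}$ in a way that commutes with dilations, and dilations preserve hyperbolic area. Brownian scaling by the factor $e$ acts ergodically on $\bm{E}$, which is a function of a four-dimensional Brownian motion. Birkhoff's theorem therefore gives, almost surely, for every $M\leq\infty$ and $c>0$,
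\begin{equation}\label{eq:ergodic}
\lim_{L\to\infty}\frac{\area_{\mathrm{h}}(\cK_M\cap\{c\leq|z|\leq L\})}{\log L}=a_M:=\int_0^\pi\frac{\PP(e^{i\theta}\in\cK_M)}{\sin^2\theta}\D{\theta}.
\end{equation}
By Theorem \ref{thm:coverage} and Lemma \ref{lem:sine}\emph{(iv)}, we have $a_\infty=2/\sqrt3$. This also supplies the integrability needed in \eqref{eq:ergodic}. By monotone convergence, $a_M\uparrow a_\infty$.

Put $c=\inf_s\im\bm{Z}_s>0$ and $c'=\max_{s\leq S}|\bm{E}_s|$. We claim that
\begin{align*}
\cK_M\cap\Big\{Mc'<|z|<\tfrac1M\inf_{s\geq t}|\bm{Z}_s|\Big\}&\subset\hull(\bm{Z}_{[0,t]})\\
&\subset\cK_\infty\cap\Big\{c\leq|z|\leq\max_{s\leq t}|\bm{Z}_s|\Big\}.
\end{align*}
For $z$ in the first set, the part of the trace of $\bm{E}$ in the annulus $\{|z|/M\leq|w|\leq M|z|\}$ is contained in $\bm{Z}_{[0,t]}$. This gives the first inclusion. The second holds because the topological hull is monotone and lies inside the Euclidean convex hull.

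Combining these inclusions with \eqref{eq:radii} and \eqref{eq:ergodic}, we find that the lower and upper limits of $t^{-1}\area_{\mathrm{h}}(\hull(\bm{Z}_{[0,t]}))$ lie between $a_M/2$ and $a_\infty/2$. Letting $M\to\infty$ completes the proof.
\hfill\qed

\section{Future directions}\label{sec:open}

\begin{enumerate}

\item \textbf{Unconditioned Brownian motion at time $1$}\\
The value of $\EE[\area(\hull(\bm{W}_{[0,1]}))]$ is still unknown. Lemma \ref{lem:scaling} needs a conformally tractable measure under which the duration has density proportional to $t^{-2}$. We know of such measures for the loop and for the quadrant path, but not for free Brownian motion. The Monte Carlo estimate $0.5911$ in \cite{Panzo} lies between $\frac{1}{\sqrt3}\approx0.5774$ and $\frac\pi5\approx0.6283$. Does the true value lie strictly between these two constants?

\item \textbf{Interior starting points}\\
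Theorem \ref{thm:exit} gives a linear bound on $\chi(s)$ in terms of $\log(1/s)$, together with its exact slope at $s=1$. The whole function $\chi$ would give the expected area in the setting of \cite{MPS}. It might be accessible by the methods of \cite{CFSX}.

\item \textbf{Two-point functions}\\
The probability that the filled excursion covers two given points would give second moments of the hull area in bounded domains. It should also determine the size of the fluctuations in Theorem \ref{thm:hyperbolic}. For two excursions, such a formula appears in \cite{BJV}.

\item \textbf{Other restriction exponents}\\
Our proof uses special features of the weights $\frac23$ and $-\frac43$. Is there a formula for the coverage probability of the restriction sample of every exponent greater than $\frac58$?

\end{enumerate}

\end{document}
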